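# Densest subgraphs in O(log m / ε) iterations: a short proof without area convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Ene used area convexity to find a $(1-\varepsilon)$-approximate densest subgraph in $O(\varepsilon^{-1}\log m)$ iterations, each taking time $O(m\log\Delta\log\frac1\varepsilon)$. We give a short, self-contained proof that also reduces the time per iteration to $O(m)$. The algorithm keeps two numbers per edge, which are the coefficients of a separable quadratic function. The proof rests on one fact: the maximum of this function never increases. Independently, we give a short proof of their guarantee for dense decomposition, using a coordinate descent that needs neither restarts nor fractional peeling.

## 1. Introduction

Let $G=(V,E)$ be a simple graph with $n$ vertices, $m\ge2$ edges, maximum degree $\Delta$ and no isolated vertices. The *density* of a nonempty set $S\subseteq V$ is $\rho(S)=|E(S)|/|S|$, and $\mathrm{OPT}=\max_S\rho(S)$. Throughout, $0<\varepsilon<1$. As in [NE24], arithmetic on real numbers has unit cost.

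A vector $z\in[0,1]^{2m}$ has a pair of coordinates $z_e=(z_{eu},z_{ev})$ for each edge $e=uv$. The *load* of a vertex $u$ is $\ell_u(z)=\sum_{e\ni u}z_{eu}$. We call $z$ a (fractional) *orientation* if $z_{eu}+z_{ev}=1$ for every edge. An orientation satisfies $|E(S)|\le\sum_{u\in S}\ell_u(z)$ for every $S$, so its maximum load is at least $\mathrm{OPT}$.

### Previous results

The table gives running times for finding a set of density at least $(1-\varepsilon)\mathrm{OPT}$.

| Source | Method | Time |
|---|---|---|
| Bahmani, Goel, Munagala [BGM14] | multiplicative weights | $O(m\varepsilon^{-2}\log m)$ |
| Boob, Sawlani, Wang [BSW19] (value only) | area convexity | $O(m\Delta\varepsilon^{-1}\log m\log\frac1\varepsilon)$ |
| Chekuri, Quanrud, Torres [CQT22] | blocking flows | $O(m\varepsilon^{-1}\log^2m)$ |
| Nguyen, Ene [NE24, Thm. 3.8] | multiplicative weights | $O(m\varepsilon^{-2}\log m\log\Delta)$ |
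| Nguyen, Ene [NE24, Thm. 4.7] | area convexity | $O(m\varepsilon^{-1}\log m\log\Delta\log\frac1\varepsilon)$ |
| Grigorescu, Taziki [GT26] | flows and cores | $O(m\varepsilon^{-3}\log\frac1\varepsilon)$ |

Our target is Theorem 4.7 of [NE24], the main densest subgraph theorem of that paper. It states that such a set can be found in $O(\varepsilon^{-1}\log m)$ iterations, each taking time $O(m\log\Delta\log\frac1\varepsilon)$. Besides a search over the density and a quadratic subproblem at each vertex, its proof uses:

1. a reduction to a saddle point problem;
2. Sherman's convergence theorem for area-convex regularizers [She17];
3. a Hessian criterion for area convexity from [BSW19];
4. an inner loop of alternating minimization, with its own convergence analysis;
5. an auxiliary linear program and its dual, to recover the subgraph.

Jambulapati and Tian [JT23] shortened the inner loop to a constant number of steps for box-simplex games. Their analysis combines area convexity with relative smoothness. Their bound depends on the width of the game, which is $\Delta$ for the direct formulation of our problem. The algorithm of [CQT22] relies on an $O(m\log m)$-time blocking flow routine and is sequential.

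### What is new

**Theorem 1.** *A deterministic algorithm finds a set $S$ and an orientation $z$ with*
$$\rho(S)\ \ge\ (1-\varepsilon)\max_u\ell_u(z)\ \ge\ (1-\varepsilon)\,\mathrm{OPT}$$
*in $O(\varepsilon^{-1}\log m)$ iterations, each taking time $O(m)$.*

This implies Theorems 3.8, 4.5 and 4.7 of [NE24]. As there, an iteration consists of independent computations at the vertices and at the edges. To our knowledge, the total time $O(m\varepsilon^{-1}\log m)$ is new.

The proof, in Section 2, uses none of items 1–5. Its new ingredients are the update rule (1) and Lemma 3. The only result it quotes is that the median of $k$ numbers can be found in time $O(k)$ [BFPRT73]. Sorting instead gives $O(m\log\Delta)$ per iteration, which still implies all three theorems.

Several ideas are borrowed. Multiplying a quadratic term by the current weights is due to Sherman [She17]. The predict-then-correct pattern is that of extragradient methods [Kor76, Nes07]. Keeping the load constraints in the domain comes from [BGM14, NE24]. Rounding by level sets is due to Charikar [Cha00].

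Nguyen and Ene also prove a separate result on dense decomposition. We treat it in Section 3.

## 2. Proof of Theorem 1

The core of the algorithm is a test for one density value.

**Proposition 2.** *Given $D>0$ and $0<\delta<1$, in $O(\delta^{-1}\log m)$ iterations of time $O(m)$ each, one can find either a set of density greater than $D$ or an orientation of maximum load at most $D/(1-\delta)$.*

### 2.1 The algorithm

Let $C=\{z\in[0,1]^{2m}:\ell_u(z)\le D\text{ for all }u\}$. For $p\in[0,1]^2$, put
$$s(p)=1-p_1-p_2\in[-1,1],\qquad r(p)=2-p_1^2-p_2^2\in[0,2].$$
Thus $s(z_e)$ is the amount of edge $e$ that $z$ leaves unassigned. A *score* is a function
$$L(z)=\sum_{e\in E}\big(w_e\,r(z_e)-y_e\,s(z_e)\big),\qquad w_e>0,\quad y_e\in\mathbb R,$$
stored by its coefficients.

Put $\sigma=s/(10-s)$ and $\tau=r/(10-s)$. For $a\in C$, let $L^a$ be the score with coefficients
$$w^a_e=w_e+w_e\,\sigma(a_e),\qquad y^a_e=y_e+w_e\,\tau(a_e).\tag{1}$$

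> **Test$(D,\delta)$.** Start with $w_e=1$ and $y_e=0$ for all $e$. Repeat $T=\lceil10\,\delta^{-1}\ln(2m)\rceil$ times:
> $$a\leftarrow\arg\max_C L,\qquad b\leftarrow\arg\max_C L^a,\qquad L\leftarrow L^b.$$

The update (1) is chosen to have two properties. For every $a\in C$,
$$L^a(a)=L(a),\tag{2}$$
because $\sigma r=\tau s$, and
$$w_e^a=\frac{w_e}{1-s(a_e)/10}\ \ge\ w_e\exp\big(s(a_e)/10\big)\ \ge\ 0.9\,w_e.\tag{3}$$

By (3), the $w_e$ are multiplicative weights with a constant step size. If $b$ maximized $L^b$, then (2) would give $\max L^b=L(b)\le\max L$. The next lemma shows that maximizing the prediction $L^a$ is enough.

### 2.2 The maximum never increases

**Lemma 3.** *If $a$ maximizes $L$ on $C$ and $b$ maximizes $L^a$ on $C$, then $\max_C L^b\le\max_C L$.*

*Proof.* Fix $z\in C$, and let $\alpha_e=\|b_e-a_e\|$ and $\beta_e=\|z_e-b_e\|$ be Euclidean distances. Expand the quadratics $L$ and $L^a$ about their maximizers. The linear terms are nonpositive on the convex set $C$. Using (3), we get
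$$L(b)-L(a)\le-\sum_e w_e\alpha_e^2,\qquad L^a(z)-L^a(b)\le-0.9\sum_e w_e\beta_e^2.\tag{4}$$

Next let $H=L^b-L^a$, that is,
$$H(z)=\sum_e w_e\Big[\big(\sigma(b_e)-\sigma(a_e)\big)r(z_e)-\big(\tau(b_e)-\tau(a_e)\big)s(z_e)\Big].$$
On the unit square, $\|\nabla s\|\le\frac32$, $\|\nabla r\|\le3$ and $10-s\ge9$. Hence
$$\|\nabla\sigma\|=\frac{10\|\nabla s\|}{(10-s)^2}\le\frac15,\qquad \|\nabla\tau\|\le\frac{\|\nabla r\|}{10-s}+\frac{r\|\nabla s\|}{(10-s)^2}\le\frac25.$$
These four Lipschitz bounds give
$$H(z)-H(b)\le\Big(\frac15\cdot3+\frac25\cdot\frac32\Big)\sum_e w_e\alpha_e\beta_e=1.2\sum_e w_e\alpha_e\beta_e.\tag{5}$$

Add the three inequalities in (4) and (5). The terms evaluated at $b$ cancel, since $L^a(b)+H(b)=L^b(b)=L(b)$ by (2). What remains is
$$L^b(z)-L(a)\le-\sum_e w_e\big(\alpha_e^2-1.2\,\alpha_e\beta_e+0.9\,\beta_e^2\big)\le-\sum_e w_e(\alpha_e-0.6\,\beta_e)^2\le0.\qquad\square$$

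### 2.3 Maximizing a score

This step is the standard continuous quadratic knapsack problem [Bru84]. We include the argument.

**Lemma 4.** *Given a score $L$, in time $O(m)$ one can find $a\in C$ and numbers $\lambda_u\ge0$ such that*
$$L(z)+\sum_u\lambda_u\big(D-\ell_u(z)\big)\le L(a)\qquad\text{for all }z\in[0,1]^{2m}.\tag{6}$$
*In particular, $a$ maximizes $L$ on $C$.*

*Proof.* Up to a constant, the left side of (6) is $\sum_u\sum_{e\ni u}\big((y_e-\lambda_u)z_{eu}-w_ez_{eu}^2\big)$. On the cube it is maximized at
$$a_{eu}=\min\Big\{1,\ \max\Big\{0,\ \frac{y_e-\lambda_u}{2w_e}\Big\}\Big\}.$$
The load $\ell_u(a)$ is a continuous, nonincreasing, piecewise linear function of $\lambda_u$ alone, and it vanishes for large $\lambda_u$. Choose the least $\lambda_u\ge0$ with $\ell_u(a)\le D$. Then $a\in C$ and $\lambda_u(D-\ell_u(a))=0$ for every $u$, which proves (6).

To find $\lambda_u$, keep an interval containing it. Evaluate the load at the median of the breakpoints interior to the interval, and keep the correct side. This at least halves the number of interior breakpoints, which is initially at most $2\deg u$. Terms with no interior breakpoint are affine on the interval, and we merge them into one term. The costs of the rounds are therefore bounded by a geometric series with sum $O(\deg u)$. When no breakpoint remains, solve one linear equation. $\square$

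### 2.4 Proof of Proposition 2

Run the test. By Lemma 4, each iteration takes time $O(m)$. The initial score is at most $2m$ everywhere. By Lemma 3, the final score $L$ satisfies $\max_C L\le2m$. Consider its weights $w_e$.

**Case 1: $\sum_e w_e\le2m$.** Let $\bar b\in C$ be the average of the $T$ points $b$. Since $s$ is affine, (3) gives
$$\exp\big(T\,s(\bar b_e)/10\big)\le w_e\le2m.$$
So $s(\bar b_e)\le\delta$, that is, $\bar b_{eu}+\bar b_{ev}\ge1-\delta$ for every edge $e=uv$. Dividing each pair $\bar b_e$ by its sum gives an orientation of maximum load at most $D/(1-\delta)$.

**Case 2: $\sum_e w_e>2m$.** Compute $\lambda$ for $L$ by Lemma 4. Let $z$ assign each edge entirely to an endpoint with the smaller value of $\lambda$. Then $s(z_e)=0$ and $r(z_e)=1$, so $L(z)=\sum_e w_e>\max_C L$. By (6),
$$0<\sum_u\lambda_u\big(\ell_u(z)-D\big)=\sum_{uv\in E}\min(\lambda_u,\lambda_v)-D\sum_u\lambda_u=\int_0^\infty\big(|E(S_t)|-D|S_t|\big)\,dt,$$
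where $S_t=\{u:\lambda_u>t\}$. Hence some $S_t$ has density greater than $D$. Sorting the $\lambda_u$ and scanning finds it in time $O(m\log m)$, which is $O(mT)$. $\square$

### 2.5 Choosing $D$

The rest is routine. We first obtain a constant-factor estimate, as in [BKV12]. Start with $R=V$. Repeatedly delete from $R$ all vertices whose degree in $G[R]$ is at most $4\rho(R)$, which is twice the average degree. Each round removes at least half of $R$, so there are $O(\log m)$ rounds of time $O(m)$. Let $S$ be the densest set $R$ encountered. Assign each edge to an endpoint that was deleted first. This is an orientation $z$ of maximum load at most $4\rho(S)$.

We then refine the estimate with increasing accuracy, as in [You01, BGM14]. Let $U$ be the maximum load of the current orientation, and let $g=U-\rho(S)$. While $g>\varepsilon U$, apply Proposition 2 with
$$D=\rho(S)+\frac g3,\qquad\delta=\frac{g}{3U},$$
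and replace $S$ or $z$ by its output.

Since $(1-\delta)(U-g/3)\ge U-2g/3=D$, we have $D/(1-\delta)\le U-g/3$. So each call raises $\rho(S)$ or lowers $U$ by at least $g/3$.

At all times $\mathrm{OPT}\le U\le4\,\mathrm{OPT}$. Thus $1/\delta\le12\,\mathrm{OPT}/g$ in every call, and $g>\varepsilon\,\mathrm{OPT}$ in the last call. Summing backwards over the calls,
$$\sum\frac1\delta\ \le\ \frac{12}{\varepsilon}\sum_{j\ge0}\Big(\frac23\Big)^j=\frac{36}\varepsilon.$$
There are therefore $O(\varepsilon^{-1}\log m)$ iterations in total. At the end, $\rho(S)\ge(1-\varepsilon)U$. This proves Theorem 1. $\blacksquare$

## 3. Dense decomposition

This section is independent of Section 2. The *dense decomposition* is the partition $S_1,\dots,S_k$ of $V$ defined as follows. With $V_i=S_1\cup\dots\cup S_i$, the part $S_i$ is the maximal nonempty set $S\subseteq V\setminus V_{i-1}$ that maximizes
$$|E(V_{i-1}\cup S)\setminus E(V_{i-1})|\,/\,|S|.$$

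Flow algorithms compute it in time $O(mn\log(n^2/m))$ [GGT89] or $m^{1+o(1)}$ [HQC22]. Theorem 5.4 of [NE24] obtains a decomposition with additive error $\varepsilon$ by coordinate descent, in expected time $O(mn\log\frac n\varepsilon)$. That proof relies on the analysis of a restarted accelerated method from [EN15] and on the fractional peeling lemma of [HQC22].

We prove the same guarantee for a simpler variant of their algorithm. It has constant parameters and no restarts, and it rounds by sorting.

**Theorem 5.** *Let $\ell^*$ be the load vector of least Euclidean norm among all orientations. The coordinate descent below takes time $O(1)$ per step. After $t$ steps, its orientation $x$ satisfies*
$$\mathbb E\big[\|\ell(x)\|^2-\|\ell^*\|^2\big]\le2m^2\exp\big(-t/(2mn)\big).$$
*It yields the exact dense decomposition, and hence an $\varepsilon$-approximate one for every $\varepsilon$, in expected time $O(mn\log n)$.*

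The method is of the type studied in [LS13, LLX14]. For full-gradient methods, Aujol et al. [ADLR24] showed that constant momentum suffices under a quadratic growth condition such as Lemma 6.

Order the endpoints of each edge $e=uv$, and write an orientation as a point $x\in Q=[0,1]^m$ with $z_e=(x_e,1-x_e)$. The load vector $\ell(x)$ is affine in $x$. Put
$$F(x)=\|\ell(x)\|^2-\|\ell^*\|^2,\qquad X^*=\{x\in Q:\ell(x)=\ell^*\},\qquad d(x)=\operatorname{dist}(x,X^*)^2.$$
Both $F$ and $d$ are convex. For $x\in Q$, minimality of $\ell^*$ gives
$$\langle\ell^*,\ell(x)-\ell^*\rangle\ge0,\qquad\text{and hence}\qquad\|\ell(x)-\ell^*\|^2\le F(x).\tag{7}$$

The following bound is from [ENV17, NE24]. Flow decomposition gives a short proof.

**Lemma 6.** *For $x\in Q$, we have $d(x)\le\frac{n^2}4F(x)$.*

*Proof.* Let $x^*$ be the point of $X^*$ nearest to $x$. Changing $x$ to $x^*$ sends $|x_e-x_e^*|$ units of load along each edge $e$. This flow has no directed cycle, since cancelling a little flow around one would give a nearer point of $X^*$. So it is a sum of path flows of total value $\frac12\|\ell(x)-\ell^*\|_1$. A unit flow on a path has Euclidean norm at most $\sqrt n$. Therefore
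$$\|x-x^*\|\le\tfrac{\sqrt n}{2}\|\ell(x)-\ell^*\|_1\le\tfrac n2\|\ell(x)-\ell^*\|,$$
and (7) finishes the proof. $\square$

> **Coordinate descent.** Let $\gamma=1/n$ and $\theta=\gamma/m$. Start with $x=q=0$. One step is:
>
> 1. Set $\tilde q=(1-\theta)q+\theta x$, and then $\tilde x=(1-\theta)x+\theta\tilde q$.
> 2. Pick an edge $e$ uniformly at random. Choose $h$ with $\tilde q_e+h\in[0,1]$ to minimize $\|\ell(\tilde x+\gamma h\mathbf 1_e)\|^2$. The new points are $q'=\tilde q+h\mathbf 1_e$ and $x'=\tilde x+\gamma h\mathbf 1_e$.

*Proof of Theorem 5.*

**Cost.** Line 1 multiplies all the pairs $(q_e,x_e)$ and $(\ell_u(q),\ell_u(x))$ by one fixed invertible $2\times2$ matrix $M$. Following [LS13], store $M^t$ and store each pair multiplied by $M^{-t}$. Then line 1 changes only $M^t$. Line 2 reads and changes only the pairs of $e$ and of its two endpoints.

**Feasibility.** The conditions $q\in Q$ and $x-\gamma q\in(1-\gamma)Q$ hold initially, and they imply $x\in Q$. Line 1 preserves them, because
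$$x-\gamma\tilde q=(1-\theta)(x-\gamma q)+\theta(1-\gamma)x,\qquad \tilde x-\gamma\tilde q=(1-\theta)(x-\gamma\tilde q)+\theta(1-\gamma)\tilde q.$$
Line 2 preserves them, because $q'\in Q$ and $x'-\gamma q'=\tilde x-\gamma\tilde q$.

**Convergence.** Let $\Phi=F(x)+2\gamma^2d(q)$, and let $\Phi'$ be its value after one step. Let $q^*$ be the point of $X^*$ nearest to $\tilde q$, and put $\xi=q^*-\tilde q$. Line 2 minimizes the quadratic
$$F(\tilde x+\gamma h\mathbf 1_e)=F(\tilde x)+\gamma h\,\partial_eF(\tilde x)+2\gamma^2h^2$$
over an interval containing $\xi_e$. Expanding about the minimizer $h$ gives
$$F(x')+2\gamma^2(\xi_e-h)^2\le F(\tilde x)+\gamma\xi_e\,\partial_eF(\tilde x)+2\gamma^2\xi_e^2.$$
Add $2\gamma^2\sum_{f\ne e}\xi_f^2$ to both sides. The left side becomes $F(x')+2\gamma^2\|q^*-q'\|^2\ge\Phi'$. Averaging over $e$ and using convexity of $F$,
$$\mathbb E\,\Phi'\le F(\tilde x)+\theta\langle\nabla F(\tilde x),\xi\rangle+2\gamma^2d(\tilde q)\le F(\tilde x+\theta\xi)+2\gamma^2d(\tilde q).$$
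Now $\tilde x+\theta\xi=(1-\theta)x+\theta q^*$ and $F(q^*)=0$. By convexity of $F$ and $d$, and then Lemma 6,
$$\mathbb E\,\Phi'\le(1-\theta)\Phi+2\gamma^2\theta\,d(x)\le(1-\theta)\Phi+\tfrac\theta2F(x)\le\big(1-\tfrac\theta2\big)\Phi.$$
Initially $\Phi\le\frac32F(0)\le2m^2$. This proves the stated rate.

**Rounding.** We first verify the known fact [Fuj80, DCS17] that the level sets of $\ell^*$ form the dense decomposition. Let $c_1>\dots>c_k$ be the values of $\ell^*$, let $S_i$ now denote the level set of $c_i$, and let $V_i=S_1\cup\dots\cup S_i$.

In an orientation from $X^*$, an edge between different levels is assigned entirely to its lighter endpoint, since otherwise a small shift would decrease $F$. Hence, for $S\subseteq V\setminus V_{i-1}$,
$$|E(V_{i-1}\cup S)\setminus E(V_{i-1})|\le\sum_{u\in S}\ell_u^*\le c_i|S|.$$
Equality holds throughout for $S=S_i$, and it requires $S\subseteq S_i$. So the $S_i$ are the parts of the decomposition.

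It also follows that each $c_i$ is a fraction with denominator $|S_i|\le n$. Distinct levels therefore differ by at least $1/n^2$. Once $\|\ell(x)-\ell^*\|<1/(4n^2)$, we recover the decomposition by sorting the loads and cutting at every gap larger than $1/(2n^2)$.

**Stopping.** For $p\in\mathbb R^V$, put
$$\Gamma(p)=\max_{x\in Q}\langle p,\,p-\ell(x)\rangle=\|p\|^2-\sum_{uv\in E}\min(p_u,p_v).$$
By (7), $\Gamma(\ell^*)=0$. For $p=\ell(x)$ with $x\in Q$, using (7) and $\|p\|_1=\|\ell^*\|_1=m$, we have
$$\|p-\ell^*\|^2\le\langle p,\,p-\ell^*\rangle\le\Gamma(p)=\Gamma(p)-\Gamma(\ell^*)\le3m\|p-\ell^*\|_\infty\le3m\sqrt{F(x)}.$$

Evaluate $\Gamma(\ell(x))$ every $m$ steps, at cost $O(m)$, and stop when it is below $1/(16n^4)$. The lower bound on $\Gamma$ shows that the rounding is then exact. By the upper bound and Markov's inequality, the check at step $t$ fails with probability at most $n^{O(1)}\exp(-t/(2mn))$. The expected time is therefore $O(mn\log n)$. $\blacksquare$
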